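\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\mathsf{s}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}

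\title{The Exact Range of the Poisson Law for Instantons in a Double-Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho_\lambda$ be the hopping coefficient of a symmetric double-well operator $-\Delta+\lambda^2V$ on $\RR^n$. Shapiro proved that, for non-degenerate wells and fixed $N$, the number of passages between the wells in Euclidean time $N/|\rho_\lambda|$ is asymptotically Poisson with mean $N$. We determine exactly how fast $N$ may grow. For every continuous symmetric double-well, and uniformly in $N>0$, the total variation distance to this Poisson law is
\[
\erf\big(|\theta_\lambda|\sqrt{N/2}\big)+o(1),
\]
where the pairing coefficient $\theta_\lambda$ satisfies $|\theta_\lambda|\le|\rho_\lambda|^{1-o(1)}$. Once the mean is multiplied by $1+2\theta_\lambda$, the Poisson law holds at all times with an exponentially small error. For non-degenerate wells the optimal error has order $\theta_\lambda$, the passage times approach a Poisson process of intensity $|\rho_\lambda|$ in total variation if and only if $\theta_\lambda N\to0$, and
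\[
\theta_\lambda=|\rho_\lambda|\exp\big((\omega_*+o(1))\sqrt\lambda\big).
\]
Here $\omega_*$ is the highest normal frequency along which a minimizing instanton enters a well.
\end{abstract}

\section{Introduction}

The two lowest eigenvalues of $-\Delta+\lambda^2V$, with $V$ a symmetric double-well, differ to leading order by $2|\rho_\lambda|$. The hopping coefficient $\rho_\lambda$ has size $\exp(-\lambda S_0+o(\lambda))$, where $S_0$ is the least action between the wells \cite{Si84,HS84}. In the dilute-gas explanation of this fact \cite{Co85}, a Euclidean path changes wells at the points of a Poisson process of intensity $|\rho_\lambda|$. The gas is not exactly ideal, since an instanton attracts the anti-instanton that follows it \cite{Bo80,ZJ81}. One may therefore ask how accurate the Poisson description is, and for how long it lasts.

Rigorous work on repeated tunneling includes the probabilistic approach of Jona-Lasinio, Martinelli and Scoppola \cite{JMS81} and the convergent expansions of Combes, Duclos and Seiler \cite{CDS83}. For scalar paths, Otto, Weber and Westdickenberg \cite{OWW14} estimated the probability of transition layers on exponentially long intervals. Bertini, Butt\`a and Di Ges\`u \cite{BBDG25} proved that the layers of the $\phi^4_1$ measure, viewed on their natural scale, converge to a Poisson point process. Our starting point is the theorem of Shapiro \cite[Theorem 2.1]{Sh26}, which holds in every dimension. It states that, for non-degenerate $C^2$ wells and fixed $N>0$, the number of passages in time $\beta=N/|\rho_\lambda|$ converges in law to a Poisson variable of mean $N$. It gives no rate and does not allow $N$ to grow. It also excludes degenerate minima, for which the survival of the dilute gas was recently argued on physical grounds in \cite{AGSU26}.

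We remove these restrictions. Our main theorem holds for continuous potentials and for all $N>0$. It says that the Poisson law of mean $N$ is valid if and only if $\theta_\lambda^2N\to0$, for a coefficient $\theta_\lambda$ which we identify. With a corrected mean, the law is valid without any restriction on $N$. For non-degenerate wells we compute $\theta_\lambda$ up to powers of $\lambda$ and find two thresholds:
\begin{align*}
\beta&=\exp\big(2\lambda S_0-(\omega_*+o(1))\sqrt\lambda\big)&&\text{for the process of passage times},\\
\beta&=\exp\big(3\lambda S_0-(2\omega_*+o(1))\sqrt\lambda\big)&&\text{for the number of passages}.
\end{align*}
We obtain the limiting profile of the distance across each threshold, and its leading term below the threshold. The instanton is not assumed to be unique or non-degenerate.

On these time scales a path makes exponentially many passages, so the sectors cannot be treated one at a time. We keep the decomposition of the passage kernel into a rank-one part and a defect introduced in \cite{Sh26}. We show that the defect decays in time and is as small as $|\rho_\lambda|$, up to a subexponential factor. All sectors can then be summed by a scalar renewal equation. The first correction to the ideal gas turns out to be, to leading order, the Green energy of the boundary flux of the one-well ground state. It is therefore positive and can be bounded from both sides. It accounts for paths which touch the ball around the opposite well and turn back at once. The saving of order $\sqrt\lambda$ in the exponent reflects the radius $\lambda^{-1/4}$ of that ball.

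Section~\ref{sec:results} states the results. Section~\ref{sec:log} estimates the energy of the flux, Section~\ref{sec:fact} factorizes the heat kernel trace, and Section~\ref{sec:tv} deduces the total variation statements. The appendices contain the one-well estimates and a lemma on classical trajectories.

\subsection{Setting}

Let $H=-\Delta+\lambda^2V$ on $L^2(\RR^n)$, $n\ge1$, and let $Rf=f(-\,\cdot)$. The action of a path is
\[
S_T(\xi)=\int_0^T\Big(\tfrac14|\dot\xi|^2+V(\xi)\Big)\dif t .
\]
Its infimum $S(x,y)$ over all $T$ and all paths from $x$ to $y$ is the Agmon distance, with length element $\sqrt V\,|\mathrm dx|$. Throughout, $V$ is a \emph{symmetric double-well} in the following sense.
\begin{enumerate}
\item $V:\RR^n\to[0,\infty)$ is continuous and even, and $\liminf_{|x|\to\infty}V(x)>0$.
\item The zero set of $V$ is the disjoint union of compact sets $U$ and $-U$, and there is $d\in U$ with $S(d,x)=0$ for all $x\in U$.
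\end{enumerate}
Thus a well is a set of zero Agmon diameter, as in \cite{HS84}. It may be a point of any degeneracy, a connected submanifold, or a flat bottom. We make no spectral assumptions. Put $S_0=S(d,-d)$.

We call $V$ \emph{non-degenerate} if in addition $V\in C^2$, $U=\{d\}$ and $\operatorname{Hess}V(d)>0$. This case contains the setting of \cite{Sh26}. We then write $\omega_1^2,\dots,\omega_n^2$, with $\omega_i>0$, for the eigenvalues of $\frac12\operatorname{Hess}V(\pm d)$. Since $(\RR^n,S)$ is a proper length space, minimal geodesics exist. Away from $\pm d$, when parametrized by $|\dot\xi|=2\sqrt{V(\xi)}$, they solve $\ddot\xi=2\nabla V(\xi)$. A \emph{minimizing instanton} is a minimal geodesic $\xi:\RR\to\RR^n$ from $d$ to $-d$ with this parametrization. By Lemma~\ref{lem:geometry}, the limit
\begin{equation}\label{eq:omega}
\omega(\xi)=\lim_{t\to\infty}\frac{\sqrt{V(\xi(t))}}{|\xi(t)+d|}
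\end{equation}
exists and is one of the $\omega_i$. Let $\omega_*$ be its largest value over all minimizing instantons.

The parameter $\lambda$ is always large, and we usually omit it from the notation. Constants $c,C>0$ may change from line to line and do not depend on $\lambda$, $\beta$ or $N$.

\section{The heat kernel trace and the range of the Poisson law}\label{sec:results}

We use the passage sectors of \cite{Sh26}. Let $r=\lambda^{-1/4}$ and $A_\pm=B_r(\pm d)$. Let $\chi:\RR^n\to[0,1]$ be smooth, even, supported in $A_+\cup A_-$, and equal to one on $B_{r/2}(\pm d)$. For a path $\gamma$ starting in one of the two balls, let $\tau_1$ be its first entrance into the other, $\tau_2$ its next entrance into the first, and so on. Let $\mathcal N_\beta$ count the $\tau_i\le\beta$. With $p_\beta$ the kernel of $\ee^{\beta\Delta}$ and $\EE_{x\to y}$ the corresponding bridge expectation, set
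\[
Z_k(\beta)=\int\chi(x)^2\,p_\beta\big(x,(-1)^kx\big)\,
\EE_{x\to(-1)^kx}\Big[\ee^{-\lambda^2\int_0^\beta V(\gamma)};\ \mathcal N_\beta=k\Big]\dif x .
\]
By the Feynman--Kac formula,
\begin{equation}\label{eq:traces}
\sum_{k\ge0}(\pm1)^kZ_k(\beta)=\tr\big(\chi\,\ee^{-\beta H}(1\pm R)\chi\big).
\end{equation}
Dividing the path weights by $\sum_kZ_k(\beta)$ gives a probability measure on paths. Let $\PP_\beta$ be the law of $\mathcal N_\beta$ under this measure, and $\QQ_\beta$ the law of the set $\{\tau_1,\dots,\tau_{\mathcal N_\beta}\}$.

Let $\Omega$ be the component of $\RR^n\setminus\overline{A_-}$ containing $d$, and let $h$ be the Dirichlet restriction of $H$ to $\Omega$. Its lowest eigenvalue is $e_\lambda$. Its positive normalized ground state, extended by zero, is $\vf$. Put $\Gamma=-\partial\Omega\subseteq\partial A_+$, with surface measure (counting measure if $n=1$). With $\nu$ the outward normal of $\Omega$, define
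\[
j(y)=-(\partial_\nu\vf)(-y)\ge0\quad(y\in\Gamma),\qquad \rho=\int_\Gamma j\vf .
\]
The hopping coefficient of \cite{Sh26} is $\rho_\lambda=-\rho$. We write $\Po_N$ for the Poisson law of mean $N$, and $\TV$ for the total variation distance, with values in $[0,1]$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $V$ be a symmetric double-well. For large $\lambda$ the passage rate
\[
m=\lim_{\beta\to\infty}\frac1\beta\sum_kk\,\PP_\beta(k)
\]
exists. Define the pairing coefficient $\theta=\theta_\lambda$ by $m=\rho(1+2\theta)$. Then $|\theta|\le\rho^{1-o(1)}$, and as $\lambda\to\infty$,
\begin{gather}
\sup_{N>0}\Big|\TV(\PP_{N/\rho},\Po_N)-\erf\big(|\theta|\sqrt{N/2}\big)\Big|\longrightarrow0,\label{eq:profile}\\
\sup_{\beta>0}\TV(\PP_\beta,\Po_{\beta m})\le\rho^{1-o(1)}.\label{eq:alltimes}
\end{gather}
In particular, for any $N=N_\lambda$, we have $\TV(\PP_{N/\rho},\Po_N)\to0$ if and only if $\theta^2N\to0$.
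\end{thm}

For non-degenerate wells we determine the size of $\theta$ and show that it is the true order of the error. From now on $N_0>0$ is fixed, and constants may depend on it.

\begin{thm}\label{thm:sharp}
Let $V$ be non-degenerate and put $S_r=\min_{y\in\overline{A_-}}S(d,y)$. Then
\begin{equation}\label{eq:theta}
\theta=\lambda^{O(1)}\,\ee^{-\lambda(2S_r-S_0)}=\rho\,\exp\big((\omega_*+o(1))\sqrt\lambda\big).
\end{equation}
Let $N=N_\lambda\ge N_0$ and $\beta=N/\rho$. Then
\begin{equation}\label{eq:best}
c\,\theta\le\inf_{\mu\ge0}\TV(\PP_\beta,\Po_\mu)\le\TV(\PP_\beta,\Po_{\beta m})\le C\theta .
\end{equation}
If moreover $\theta^2N\to0$, in particular if $N$ is fixed, then
\begin{equation}\label{eq:rate}
\TV(\PP_\beta,\Po_N)=(1+o(1))\,\theta N\max_{k\ge0}\big(\Po_N(k)+\Po_N(k+1)\big).
\end{equation}
\end{thm}

The passage times feel the interaction much earlier than their number does. Let $\Pi_\beta$ be the law of the Poisson process of intensity $\rho$ on $[0,\beta]$.

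\begin{thm}\label{thm:times}
Let $N=N_\lambda\ge N_0$ and $\beta=N/\rho$. For every symmetric double-well,
\begin{equation}\label{eq:timesgeneral}
1-\ee^{-cN\rho/\lambda^2}-\ee^{-c\lambda^2}\le\TV(\QQ_\beta,\Pi_\beta)\le N\rho^{1-o(1)}.
\end{equation}
If $V$ is non-degenerate, then
\begin{equation}\label{eq:timessharp}
\TV(\QQ_\beta,\Pi_\beta)=(1+o(1))\big(1-\ee^{-\theta N}\big).
\end{equation}
\end{thm}

For degenerate wells we do not claim a lower bound on $|\theta|$. In all cases $\theta$ has the following expression in terms of the two lowest eigenvalues $E_0<E_1$ of $H$.

\begin{cor}\label{cor:spectral}
For every symmetric double-well,
\[
E_1-E_0=2\rho\big(1+O(\rho^{2-o(1)})\big),\qquad
\theta=\frac{2e_\lambda-E_0-E_1}{E_1-E_0}+O(\rho^{2-o(1)}).
\]
\end{cor}

For smooth potentials, exponentially small remainders in the first formula are known from the interaction matrix \cite{HS84}, \cite[Chapter 6]{DS99}. The corollary is proved at the end of Section~\ref{sec:fact}.

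\subsection{One-well kernels}

Let $K_t(x,x')$ be the kernel of $\ee^{-t(h-e_\lambda)}$. For $x\in\Omega$ and $y\in\Gamma$ let
\[
J_t(x,y)=-\big(\partial_\nu K_t(x,\cdot)\big)(-y).
\]
Since $V$ is locally bounded, $\vf$ and $K_t(x,\cdot)$ are $C^1$ up to $\partial\Omega$. Let $\gamma$ be Brownian motion with generator $\Delta$ started at $x$, and let $\tau$ be its exit time from $\Omega$. Then $J_t(x,y)$ is the density of $(\tau,-\gamma(\tau))$ under the weight $\exp(-\int_0^\tau(\lambda^2V(\gamma)-e_\lambda))$. Differentiating $K_t\vf=\vf$ at the boundary gives
\begin{equation}\label{eq:stationary}
\int_\Omega\vf(x)J_t(x,y)\dif x=j(y)\qquad(t>0).
\end{equation}
Hence, for bounded $F$ and $t>0$,
\begin{equation}\label{eq:flux}
t\int_\Gamma jF=\int_\Omega\vf(x)\,\EE_x\Big[\ee^{-\int_0^\tau(\lambda^2V(\gamma)-e_\lambda)}F(-\gamma(\tau));\ \tau\le t\Big]\dif x .
\end{equation}
Set
\[
g=\min\big\{\lambda,\ \inf\operatorname{spec}(h|_{\vf^\perp})-e_\lambda\big\},\qquad a=\int_{A_+}\chi^2\vf^2 .
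\]
The next lemma replaces the one-well assumptions of \cite{Sh26}. It is proved in Appendix~\ref{app:onewell}.

\begin{lem}[One-well estimates]\label{lem:onewell}
For every symmetric double-well:
\begin{enumerate}
\item[(i)] $e_\lambda=o(\lambda^2)$ and $\|\vf\|_\infty\le C\lambda^{n/2}$;
\item[(ii)] each of $g$, $a$ and $\inf_{B_{2r}(d)}\vf$ is at least $\ee^{-o(\lambda)}$, and the third min--max value of $H$ is at least $e_\lambda+\ee^{-o(\lambda)}$;
\item[(iii)] $\ee^{-C\lambda}\le\rho\le\ee^{-c\lambda}$.
\end{enumerate}
If $V$ is non-degenerate, then also $e_\lambda\le C\lambda$, $g\ge c\lambda$, $a\ge\frac12$, and $\vf\ge1$ on $B_{\lambda^{-1/2}}(d)$.
\end{lem}

\section{Logarithmic asymptotics for the energy of the flux}\label{sec:log}

In this section $V$ is non-degenerate. The flux $j$ acts on the form domain of $h$ by $\ip jv=\int_\Gamma jv$. Let $\cG$ be the reduced resolvent, equal to $(h-e_\lambda)^{-1}$ on $\vf^\perp$ and to zero on $\vf$, extended to the dual of the form domain. The energy of the flux is
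\begin{equation}\label{eq:I}
I=\ip j{\cG j}=\sup_{0\ne v\perp\vf}\frac{\ip jv^2}{\ip v{(h-e_\lambda)v}} .
\end{equation}

\begin{prop}\label{prop:energy}
We have
\[
\rho=\lambda^{O(1)}\ee^{-\lambda S_0},\qquad
0\le\ip\vf{R\vf}\le\lambda^C\ee^{-\lambda S_0},\qquad
I=\lambda^{O(1)}\ee^{-2\lambda S_r}.
\]
\end{prop}

Errors of size $\ee^{o(\lambda)}$ would hide the difference between $I$ and $\rho^2$, so we need polynomial precision. For smooth $V$, bounds of this precision on $\rho$ are classical, and the upper bounds below use a logarithmically corrected Agmon weight in the manner of \cite{HS84}.

\begin{proof}
Put $\sd(x)=\min\{S(d,x),S_0\}$. Then $|\nabla\sd|^2\le V$ almost everywhere and $\sd(x)+\sd(-x)\ge S_0$. Near $d$ we have $\sd\le CV$, and near $-d$ we have $S_0-\sd\le S(\cdot,-d)\le CV$. Elsewhere $V\ge c$. Therefore
\begin{equation}\label{eq:Vlower}
V\ge c\min\{\sd,S_0-\sd\}.
\end{equation}
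A path to $-d$ must cross $A_-$, so $S_0-S_r\ge cr^2$.

\emph{Upper bounds.} For a large constant $C_1$ let
\[
\Phi(x)=\int_0^{\sd(x)}\Big(\lambda-\frac{C_1}{\min\{u,S_0-u\}}\Big)_+\dif u .
\]
Then $\lambda\sd-C\log\lambda\le\Phi\le\lambda\sd$. The integrand lies in $[0,\lambda]$, so \eqref{eq:Vlower} gives
\[
\lambda^2V-|\nabla\Phi|^2\ge\lambda V\min\Big\{\lambda,\frac{C_1}{\min\{\sd,S_0-\sd\}}\Big\}\ge\min\{\lambda^2V,\ cC_1\lambda\}.
\]
Choose $C_1$ so that $cC_1\lambda\ge e_\lambda+\lambda$. On the part of $\Omega$ near $-d$ we have $\lambda^2V\ge c\lambda^{3/2}$. Hence $\lambda^2V-e_\lambda-|\nabla\Phi|^2\ge\lambda$ on $\Omega\setminus B_{C\lambda^{-1/2}}(d)$. Inside that ball this expression is at least $-C\lambda$, and $\Phi\le C$. Agmon's inequality
\begin{equation}\label{eq:agmon}
\int\big(\lambda^2V-e_\lambda-|\nabla\Phi|^2\big)\ee^{2\Phi}\vf^2\le0,
\end{equation}
valid for bounded Lipschitz $\Phi$, now gives $\|\ee^\Phi\vf\|_2\le C$. Thus $\|\ee^{\lambda\sd}\vf\|_2\le\lambda^C$. Interior and boundary elliptic estimates at scale $1/\lambda$ give $\vf(y)\le\lambda^C\ee^{-\lambda\sd(y)}$ and $j(y)\le\lambda^C\ee^{-\lambda\sd(-y)}$ on $\Gamma$. Consequently
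\begin{equation}\label{eq:upper}
\rho+\ip\vf{R\vf}\le\lambda^C\ee^{-\lambda S_0},\qquad\|j\|_\infty\le\lambda^C\ee^{-\lambda S_r}.
\end{equation}

\emph{Lower bounds.} Let $\xi$ be an $H^1$ path in a fixed compact set, of duration $T\ge1$, starting at $x$. Let $\mathcal T_\xi$ be the event that
\[
\sup_{u\le T}|\gamma(u/\lambda)-\xi(u)|\le\lambda^{-1/2},\qquad|\gamma(T/\lambda)-\xi(T)|\le\lambda^{-1}.
\]
We claim that
\begin{equation}\label{eq:tube}
\EE_x\Big[\ee^{-\lambda^2\int_0^{T/\lambda}V(\gamma)};\ \mathcal T_\xi\Big]\ge c\lambda^{-n/2}\ee^{-\lambda S_T(\xi)-CT}.
\end{equation}
Let $\mathsf B$ be Brownian motion with generator $\Delta$ started at zero. By the Cameron--Martin formula the left side equals
\[
\EE\Big[\exp\Big(-\frac\lambda4\int_0^T|\dot\xi|^2-\frac{\sqrt\lambda}2\int_0^T\dot\xi\cdot\mathrm d\mathsf B-\lambda\int_0^TV(\xi+\lambda^{-1/2}\mathsf B)\Big);\ \sup_{[0,T]}|\mathsf B|\le1,\ |\mathsf B_T|\le\lambda^{-1/2}\Big].
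\]
This event has probability at least $c\lambda^{-n/2}\ee^{-CT}$ and is invariant under $\mathsf B\mapsto-\mathsf B$. Apply Jensen's inequality conditionally on it. The stochastic integral averages to zero, and $V(\xi+y)+V(\xi-y)\le2V(\xi)+C|y|^2$. This proves \eqref{eq:tube}.

For each $x\in B_{\lambda^{-1/2}}(d)$ we apply \eqref{eq:tube} to two paths. First take a minimal geodesic from $d$ to $\overline{A_-}$ and keep the part where $\sd\ge1/\lambda$. Along it $\dot\sd=2V$, so by \eqref{eq:Vlower} it has duration $O(\log\lambda)$. Join $x$ to its initial point by a segment traversed in unit time. At the other end, continue radially into $A_-$ for a distance $2/\lambda$ at unit speed. The total action is at most $S_r+C/\lambda$. On $\mathcal T_\xi$ the Brownian path has left $\Omega$ by time $t=T/\lambda$. Since $\vf(x)\ge1$, formula \eqref{eq:flux} with $F=1$ gives
\begin{equation}\label{eq:jlower}
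\|j\|_1\ge\lambda^{-C}\ee^{-\lambda S_r}.
\end{equation}

Next take the part of a minimizing instanton where $1/\lambda\le\sd\le S_0-1/\lambda$. Join its ends to $x$ and to $-d$ by segments traversed in unit time. Again $T=O(\log\lambda)$, and the action is at most $S_0+C/\lambda$. By \eqref{eq:flux} with $F=\vf$, the identity $K_s\vf=\vf$ and the strong Markov property,
\[
t\rho=\int_\Omega\vf(x)\,\EE_x\Big[\ee^{-\int_0^t(\lambda^2V(\gamma)-e_\lambda)}\vf(-\gamma(t));\ \tau\le t,\ \gamma([\tau,t])\cap\overline{A_+}=\emptyset\Big]\dif x .
\]
Take $t=T/\lambda$. On $\mathcal T_\xi$ the function $\sd(\gamma)$ is increasing up to an error $o(1)$, so the path does not return to $\overline{A_+}$ after reaching $\overline{A_-}$. Also $\tau\le t$ and $\vf(-\gamma(t))\ge1$ there. Hence $\rho\ge\lambda^{-C}\ee^{-\lambda S_0}$.

\emph{The energy.} For $v\perp\vf$, the bounds $g\ge c\lambda$ and $e_\lambda\le C\lambda$ give $\|v\|_{H^1}^2\le C\ip v{(h-e_\lambda)v}$. The trace inequality gives $\|v\|_{L^1(\Gamma)}\le\lambda^C\|v\|_{H^1}$. Thus $I\le\lambda^C\|j\|_\infty^2$. Conversely, fix $\eta\in C_c^\infty(B_{|d|}(d))$ equal to one near $d$, and use $v=\eta-\ip\vf\eta\vf$ in \eqref{eq:I}. The denominator is at most $C\lambda^2$. By \eqref{eq:upper} and \eqref{eq:jlower},
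\[
\ip jv=\|j\|_1-\rho\ip\vf\eta\ge\tfrac12\|j\|_1 .
\]
So $I\ge c\lambda^{-2}\|j\|_1^2$, and the same two estimates finish the proof.
\end{proof}

\section{Factorizing the heat kernel trace at all times}\label{sec:fact}

We return to a general symmetric double-well. For kernels $X$ on $\overline{A_+}\times\Gamma$ and $Y$ on $\overline{A_+}\times A_+$ put
\[
\|X\|=\int_\Gamma\sup_x|X(x,y)|\dif y,\qquad
\|Y\|_*=\sup_x\int_{A_+}|Y(x,x')|\dif x',\qquad
\Tr Y=\int_{A_+}\chi(x)^2Y(x,x)\dif x .
\]
The products $XX'$ and $XY$ are formed by integration over $\Gamma$. Directly from the definitions,
\begin{equation}\label{eq:norms}
\|XX'\|\le\|X\|\|X'\|,\qquad\|XY\|_*\le\|X\|\|Y\|_*,\qquad|\Tr XY|\le\|X\|\|Y\|_* .
\end{equation}
Reflect the path after each passage and use the strong Markov property. The paths with passage times $t_1<\dots<t_k$ then contribute to $Z_k(\beta)$ the density
\begin{equation}\label{eq:density}
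2\ee^{-\beta e_\lambda}\Tr\big(J_{t_1}J_{t_2-t_1}\cdots J_{t_k-t_{k-1}}K_{\beta-t_k}\big).
\end{equation}
This is the $k$-passage formula of \cite[Section 4]{Sh26}. The factor $2$ counts the two starting wells.

\subsection{The defect kernel}

Write
\[
J_t=\vf\otimes j+D_t,\qquad K_t=\vf\otimes\vf+K_t^\perp .
\]

\begin{lem}[Size of the defect]\label{lem:defect}
There is $M=\ee^{o(\lambda)}$, with $M\ge\max\{\lambda,\,a^{-1},\,\|\vf\|_\infty,\,\|j\|_1/\rho\}$, such that for all $t>0$,
\begin{gather}
\|J_t\|+\|\vf\otimes j\|\le M\rho,\qquad\|K_t\|_*+\|\vf\otimes\vf\|_*\le M,\label{eq:size}\\
\|D_t\|+\|K_t^\perp\|_*\le\lambda^C\ee^{-gt},\label{eq:decay}\\
\|D_t\|\le M\rho\,\ee^{-t/M},\qquad\|K_t^\perp\|_*\le M\ee^{-t/M}.\label{eq:both}
\end{gather}
Moreover $\Tr K_t^\perp\ge0$, and $\Tr K_t^\perp\le M\ee^{-t/M}$ for $t\ge1$.
\end{lem}

\begin{proof}
Put $t_0=\lambda^{-2}$ and fix $y\in\Gamma$. Extended by zero to $t\le0$, the function $(t,x)\mapsto J_t(x,y)$ is a nonnegative solution of $\partial_tu=\Delta u-(\lambda^2V-e_\lambda)u$ in $\RR\times\Omega$. So $\ee^{-te_\lambda}J_t(x,y)$ is a subsolution of the heat equation. For $x\in\overline{A_+}$, the parabolic mean value inequality and \eqref{eq:stationary} give
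\[
J_t(x,y)\le C\lambda^{n+2}\int_{t-t_0}^t\int_{B_{1/\lambda}(x)}J_s(x',y)\dif x'\dif s\le\frac{C\lambda^n\,j(y)}{\inf_{B_{2r}(d)}\vf}.
\]
Also $\|j\|_1\le\rho/\inf_\Gamma\vf$, and $K_t\vf=\vf$ gives $\|K_t\|_*\le\|\vf\|_\infty/\inf_{A_+}\vf$. Lemma~\ref{lem:onewell} now yields \eqref{eq:size}.

For $t\le2t_0$, the bound \eqref{eq:decay} follows from $M\rho\le1$ and $\int K_t(x,\cdot)\le\ee^{te_\lambda}\le C$. For $t>2t_0$ we have, with products taken over $\Omega$,
\[
D_t=K_{t_0}K^\perp_{t-2t_0}J_{t_0},\qquad K_t^\perp=K_{t_0}K^\perp_{t-2t_0}K_{t_0}.
\]
The middle factor has $L^2$ operator norm at most $C\ee^{-gt}$. Domination by the free heat kernel gives $\|K_{t_0}(x,\cdot)\|_2\le C\lambda^{n/2}$. Together with the spectral theorem, it also shows that $v=K_{t_0}f$ obeys
\[
\|v\|_\infty+\lambda^{-2}\|hv\|_\infty\le C\lambda^{n/2}\|f\|_2 .
\]
The boundary gradient estimate at scale $1/\lambda\ll r$ then gives $|\partial_\nu v|\le C\lambda^{1+n/2}\|f\|_2$. By duality, $\|J_{t_0}(\cdot,y)\|_2\le C\lambda^{1+n/2}$. Thus $D_t$ and $K_t^\perp$ are pointwise at most $\lambda^C\ee^{-gt}$ in absolute value. This proves \eqref{eq:decay} and the upper bound on $\Tr K^\perp_t$. That trace is nonnegative because $K_t^\perp$ is a nonnegative operator.

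Finally we interpolate between \eqref{eq:size} and \eqref{eq:decay}. Since $\rho^{-1/\lambda}\le C$,
\[
\|D_t\|\le(M\rho)^{1-1/\lambda}\big(\lambda^C\ee^{-gt}\big)^{1/\lambda}\le CM\rho\,\ee^{-gt/\lambda}.
\]
As $\lambda/g=\ee^{o(\lambda)}$, enlarging $M$ gives \eqref{eq:both}.
\end{proof}

\subsection{Summing over the number of passages}

Define
\[
G(\zeta,\beta)=\frac{\ee^{\beta e_\lambda}}{2a}\sum_{k\ge0}\Big(\frac\zeta\rho\Big)^kZ_k(\beta).
\]
For an ideal gas this would equal $\ee^{\beta\zeta}$.

\begin{prop}[Factorization]\label{prop:fact}
There are $L=\ee^{o(\lambda)}\ge M$ and analytic functions $\sigma,b$ on $|\zeta|\le1/L$, real for real $\zeta$ and independent of $\beta$, such that for all $\beta>0$,
\begin{equation}\label{eq:fact}
G(\zeta,\beta)=\ee^{b(\zeta)+\beta\sigma(\zeta)}+\cR_0(\beta)+\cR(\zeta,\beta).
\end{equation}
Here
\[
|\sigma(\zeta)-\zeta|\le L|\zeta|^2,\qquad|b(\zeta)|\le L|\zeta|,\qquad|\cR(\zeta,\beta)|\le L|\zeta|\ee^{-\beta/L}.
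\]
Moreover $\cR_0\ge0$, and $\cR_0(\beta)\le L\ee^{-\beta/L}$ for $\beta\ge1$. The coefficients $\sigma_2=\frac12\sigma''(0)$ and $b_1=b'(0)$ are given by
\begin{equation}\label{eq:coeff}
\rho^2\sigma_2=\int_0^\infty\ip j{D_t\vf}\dif t,\qquad
a\rho\,b_1=\int_0^\infty\int_{A_+}\chi^2\vf\,\big(D_t\vf+jK_t^\perp\big)\dif x\dif t .
\end{equation}
\end{prop}

\begin{proof}
Let $z=\zeta/\rho$ and $\kappa=1/(4M)$, and assume $|\zeta|\le1/(2M^2)$. Write $*$ for convolution in time and $\delta$ for its unit. By \eqref{eq:density},
\[
aG(\zeta,\cdot)=\sum_{k\ge0}z^k\Tr(J^{*k}*K).
\]
Expand every factor into its rank-one part and its remainder. By \eqref{eq:norms} and \eqref{eq:size}, the words of order $k\ge1$ have total absolute value at most $2M(2M|\zeta|\beta)^k/k!$, so we may rearrange them. Runs of consecutive defects sum to $\delta+W$, where $W=\sum_{i\ge1}z^iD^{*i}$. By \eqref{eq:both},
\[
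\|W_t\|\le\sum_{i\ge1}(M|\zeta|)^i\frac{t^{i-1}}{(i-1)!}\ee^{-t/M}\le M|\zeta|\ee^{-2\kappa t}.
\]

The words without a rank-one factor contribute $\Tr(K^\perp+W*K^\perp)$. Cut each of the other words at all its rank-one factors, which are constant in time. The piece before the first cut sums to $\vf\delta+W\vf$. The piece between two cuts sums to the scalar
\[
z\ip j{(\delta+W)\vf}=\zeta\delta+w,\qquad w(t)=z\ip j{W_t\vf}.
\]
The piece after the last cut is $\vf\delta$ if the last rank-one factor is $\vf\otimes\vf$. Otherwise it sums to $zj(K^\perp+W*K^\perp)$. Define scalar functions $u$ and $v$ by
\begin{align*}
u&=\sum_{i\ge0}1*\big((\zeta\delta+w)*1\big)^{*i},\\
a(\delta+v)&=\int_{A_+}\chi^2\,(\vf\delta+W\vf)*\big(\vf\delta+zj(K^\perp+W*K^\perp)\big)\dif x .
\end{align*}
We obtain the exact identity
\begin{equation}\label{eq:renewal}
G(\zeta,\cdot)=a^{-1}\Tr K^\perp+a^{-1}\Tr(W*K^\perp)+u+u*v .
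\end{equation}
All terms are analytic in $\zeta$. Since $|z|\|j\|_1\le M|\zeta|$, Lemma~\ref{lem:defect} gives
\[
|w(t)|\le M^C|\zeta|^2\ee^{-\kappa t},\qquad
|v(t)|+a^{-1}|\Tr(W*K^\perp)_t|\le M^C|\zeta|\ee^{-\kappa t}.
\]

The Laplace transform of $u$ is $\hat u(s)=(s-\zeta-\hat w(s))^{-1}$. On the half-plane $\operatorname{Re}s\ge-\kappa/2$ we have $|\hat w|+|\hat w'|\le M^C|\zeta|^2$. Let $L$ be a sufficiently large fixed power of $M$, and let $|\zeta|\le1/L$. Then $s\mapsto\zeta+\hat w(s)$ is a contraction of this half-plane into the disc $|s|\le2|\zeta|\le\kappa/4$. Its unique fixed point $\sigma=\sigma(\zeta)$ is analytic in $\zeta$, obeys $|\sigma-\zeta|\le M^C|\zeta|^2$, and is the only pole of $\hat u$ in the half-plane. For $|s|\ge\kappa/2$ we have $\hat u(s)-1/s=O(|\zeta|/|s|^2)$. Moving the inversion contour for this difference to $\operatorname{Re}s=-\kappa/2$ gives
\[
u(t)=\frac{\ee^{\sigma t}}{1-\hat w'(\sigma)}+O\big(M|\zeta|\ee^{-\kappa t/2}\big).
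\]
Convolve with $v$, and extend the integral in the main term to $(0,\infty)$. This yields
\[
(u+u*v)(\beta)=\frac{1+\hat v(\sigma)}{1-\hat w'(\sigma)}\,\ee^{\sigma\beta}+O\big(M^C|\zeta|\ee^{-\kappa\beta/2}\big).
\]
Let $b$ be the logarithm of the prefactor, which is $1+O(M^C|\zeta|)$, and let $\cR_0=a^{-1}\Tr K^\perp$. Then \eqref{eq:renewal} gives \eqref{eq:fact} with the stated bounds. The lowest orders in $\zeta$ of $\hat w(0)$ and $\hat v(0)$ give \eqref{eq:coeff}.
\end{proof}

Put $\ve=L\rho=\rho^{1-o(1)}$. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|\sigma_2|,\ |b_1|\le L,\qquad|\sigma'''(\zeta)|+|b''(\zeta)|\le CL^2\quad\big(|\zeta|\le\tfrac1{2L}\big).
\end{equation}
The first two Taylor coefficients of \eqref{eq:fact} show that $Z_1(\beta)/(\beta Z_0(\beta))\to\rho$ as $\beta\to\infty$. So the definition of the hopping coefficient by this limit, used in \cite{Sh26}, agrees with ours for all symmetric double-wells. The mean of $\PP_\beta$ is $\rho\,\partial_\zeta\log G(\rho,\beta)$. Hence the rate $m$ exists, and
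\begin{equation}\label{eq:m}
m=\rho\,\sigma'(\rho),\qquad\theta=\rho\sigma_2+O(\ve^2)=O(\ve).
\end{equation}

\begin{lem}[The pairing coefficient]\label{lem:theta}
If $V$ is non-degenerate, then $\theta=(1+o(1))I/\rho$, formula \eqref{eq:theta} holds, and $\rho|b_1|+\ve^2=o(\theta)$.
\end{lem}

\begin{proof}
For $s>0$, the function $v_s=\int_0^\infty\ee^{-st}J_t\vf\dif t$ is the Feynman--Kac representation of the finite-energy solution of $(H-e_\lambda+s)v_s=0$ in $\Omega$ with boundary values $R\vf$. As a distribution, $(H-e_\lambda)R\vf$ is minus the surface measure $j$ on $\Gamma$. Therefore
\[
v_s=R\vf+(h-e_\lambda+s)^{-1}(j-sR\vf)\qquad\text{on }\Omega .
\]
Subtract $\rho\vf/s$, let $s\downarrow0$, and recall that $R\vf=0$ on $\overline{A_+}$. On this set we get
\[
\int_0^\infty D_t\vf\dif t=\cG j-\ip\vf{R\vf}\vf .
\]
Also $\int_0^\infty jK_t^\perp\dif t=\cG j$. Thus \eqref{eq:coeff} becomes
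\[
\rho^2\sigma_2=I-\rho\ip\vf{R\vf},\qquad\rho b_1=\frac2a\int_{A_+}\chi^2\vf\,\cG j-\ip\vf{R\vf}.
\]
By Proposition~\ref{prop:energy} and Lemma~\ref{lem:geometry}, we have $\ip\vf{R\vf}\le\lambda^C\rho$ and
\[
I/\rho^2=\lambda^{O(1)}\ee^{2\lambda(S_0-S_r)}=\exp\big((\omega_*+o(1))\sqrt\lambda\big).
\]
Hence $\sigma_2=(1+o(1))I/\rho^2$. Since $\|\cG j\|_2^2\le I/g$, we also have $|b_1|\le C\sqrt{\sigma_2}+\lambda^C=o(\sigma_2)$. Finally $\ve^2=o(\rho)$, and \eqref{eq:m} gives the claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
By the spectral theorem, each trace in \eqref{eq:traces} is the Laplace transform of a positive measure whose atoms are eigenvalues of $H$. By \eqref{eq:fact} at $\zeta=\pm\rho$, as $\beta\to\infty$ this trace is asymptotic to a positive multiple of $\exp(-\beta(e_\lambda-\sigma(\pm\rho)))$. So $e_\lambda-\sigma(\pm\rho)$ are eigenvalues. They are distinct, and by Lemma~\ref{lem:onewell} they lie below the third min--max value. Therefore
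\begin{equation}\label{eq:eigen}
E_0=e_\lambda-\sigma(\rho),\qquad E_1=e_\lambda-\sigma(-\rho).
\end{equation}
Now use $\sigma(\pm\rho)=\pm\rho+\sigma_2\rho^2+O(\rho\ve^2)$ and \eqref{eq:m}.
\end{proof}

\section{The distance to the Poisson law}\label{sec:tv}

\subsection{The number of passages}

We pass from generating functions to total variation by a Poisson--Charlier expansion, in the spirit of \cite{Hw99,BKN14}. We identify a sequence $(f_k)$ with $f(z)=\sum_kf_kz^k$ and write $\|f\|_1=\sum_k|f_k|$. The $i$th derivative $\partial^i\Po_N$ with respect to $N$ corresponds to $(z-1)^i\ee^{N(z-1)}$.

\begin{lem}\label{lem:coefficients}
Let $N\ge0$. Suppose that $f$ is analytic on $|z|\le2$ and obeys $|f(z)|\le|\ee^{N(z-1)}|\,\ee^{N|z-1|^2/8}$ there. Then $\|f\|_1\le C$, with an absolute constant. In particular,
\begin{equation}\label{eq:derivatives}
\|\partial^i\Po_N\|_1\le C_i(1+N)^{-i/2}.
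\end{equation}
\end{lem}

\begin{proof}
Let $u=\frac12(1+N)^{-1/2}$ and $\varrho=\ee^{\pm u}$. At $z=\varrho\ee^{\mathrm i\vartheta}$ the logarithm of the assumed bound is
\[
N(\varrho-1)+\tfrac18N(\varrho-1)^2-\tfrac34N\varrho(1-\cos\vartheta)\le\pm Nu+C-cN\vartheta^2\qquad(|\vartheta|\le\pi).
\]
Cauchy's formula on the better of the two circles gives $|f_k|\le Cu\,\ee^{-u|k-N|}$. Sum over $k$. For \eqref{eq:derivatives}, use $|z-1|^i\le C_i(1+N)^{-i/2}\ee^{N|z-1|^2/8}$ on $|z|\le2$.
\end{proof}

\begin{prop}\label{prop:expansion}
For all $\beta>0$, with $N'=\beta m$,
\[
\big\|\PP_\beta-\Po_{N'}-\rho b_1\,\partial\Po_{N'}-\theta N'\,\partial^2\Po_{N'}\big\|_1\le C\ve^2+CL\ve\,\ee^{-\beta/(2L)}.
\]
\end{prop}

\begin{proof}
The generating function of $\PP_\beta$ is $p(z)=G(\rho z,\beta)/G(\rho,\beta)$. Keeping only the main term of \eqref{eq:fact} replaces it by
\[
p_0(z)=\exp\big(b(\rho z)-b(\rho)+\beta(\sigma(\rho z)-\sigma(\rho))\big)=\ee^{N'(z-1)+X(z)}.
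\]
By \eqref{eq:cauchy} and \eqref{eq:m}, for $|z|\le2$,
\[
X(z)=\rho b_1(z-1)+\theta N'(z-1)^2+O\big(\ve^2(1+N'|z-1|^2)\big).
\]
In particular $|X|\le C\ve(1+N'|z-1|^2)$, so
\[
|\ee^X-1-X|\le|X|^2\ee^{|X|}\le C\ve^2\ee^{N'|z-1|^2/8}.
\]
Lemma~\ref{lem:coefficients} gives the claimed expansion for $p_0$, with error $C\ve^2$.

It follows that $\|p_0\|_1\le C$ and $\|1-p_0\|_1\le C(\beta\rho+\ve)$. Now
\[
p(z)-p_0(z)=\frac{\cR_0(\beta)(1-p_0(z))+\cR(\rho z,\beta)-\cR(\rho,\beta)p_0(z)}{G(\rho,\beta)},
\]
and $G(\rho,\beta)\ge G(0,\beta)=1+\cR_0(\beta)$. By Cauchy's estimate on $|z|=2$, the last two terms contribute at most $C\ve\ee^{-\beta/L}$ to $\|p-p_0\|_1$. The first contributes at most $C\ve$ if $\beta\le1$, and at most $CL\ee^{-\beta/L}(\beta\rho+\ve)$ if $\beta\ge1$. Each of these is bounded by $CL\ve\ee^{-\beta/(2L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence of $m$ and the bound on $\theta$ are in \eqref{eq:m}. Proposition~\ref{prop:expansion} and \eqref{eq:derivatives} give $\TV(\PP_\beta,\Po_{\beta m})\le CL^2\rho$ for all $\beta$, which is \eqref{eq:alltimes}.

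It remains to prove \eqref{eq:profile} with $\Po_{N(1+2\theta)}$ in place of $\PP_{N/\rho}$. It suffices to consider sequences along which $|\theta|\sqrt N\to x\in[0,\infty]$, and $N$ is either bounded or tends to infinity. If $N$ is bounded, both terms tend to zero. Suppose $N\to\infty$. Two Poisson laws have a monotone likelihood ratio, so their total variation distance is the largest difference of their distribution functions. Here the means differ asymptotically by $2x$ standard deviations, and the ratio of the variances tends to one. By the central limit theorem the distance tends to $\erf(x/\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Formula \eqref{eq:theta} is in Lemma~\ref{lem:theta}. For $N\ge N_0$, the term $L\ve\ee^{-\beta/(2L)}$ is smaller than any power of $\rho$. So Lemma~\ref{lem:theta} and Proposition~\ref{prop:expansion} give, with $N'=N(1+2\theta)$,
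\begin{equation}\label{eq:second}
\big\|\PP_\beta-\Po_{N'}-\theta N'\partial^2\Po_{N'}\big\|_1=o(\theta)
\end{equation}
uniformly in $N\ge N_0$. With \eqref{eq:derivatives}, this proves the upper bound in \eqref{eq:best}.

Suppose the lower bound fails, so that $\TV(\PP_\beta,\Po_\mu)=o(\theta)$ along some sequence of $\lambda,N,\mu$. Let $z=\ee^{\mathrm i\vartheta}$ with $0\le\vartheta\le\vartheta_0=(1+N')^{-1/2}$. Then $|\ee^{N'(z-1)}|\ge c$, and \eqref{eq:second} gives
\[
\ee^{(\mu-N')(z-1)}=1+\theta N'(z-1)^2+o(\theta).
\]
Taking logarithms continuously in $\vartheta$, we get $(\mu-N')(z-1)=\theta N'(z-1)^2+o(\theta)$. Divide by $z-1$ and take imaginary parts at $\vartheta=\vartheta_0$. This gives $N'\vartheta_0^2=o(1)$, which contradicts $N\ge N_0$.

Finally let $\theta^2N\to0$. Expand \eqref{eq:second} about $N$ using \eqref{eq:derivatives}. Since $2(z-1)+(z-1)^2=z^2-1$,
\[
\big\|\PP_\beta-\Po_N-\theta N(z^2-1)\ee^{N(z-1)}\big\|_1\le C\theta^2N+o(\theta)=o(\theta\sqrt N).
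\]
The coefficients of $(z^2-1)\ee^{N(z-1)}$ are $\Po_N(k-2)-\Po_N(k)$. They sum to zero and change sign once, where $k(k-1)$ passes $N^2$. By telescoping, half their $\ell^1$ norm is $\max_k(\Po_N(k)+\Po_N(k+1))$. This is at least $c/\sqrt N$, and \eqref{eq:rate} follows.
\end{proof}

The term $\theta N(z^2-1)$ is, to first order, the effect of adding an independent Poisson number of pairs with mean $\theta N$. This is the reason for the name of $\theta$.

\subsection{The passage times}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
\emph{The likelihood ratio.} Assume first that $N\le\rho^{-3}$, so that $\beta\le\ee^{C\lambda}$. By \eqref{eq:density},
\[
\frac{\mathrm d\QQ_\beta}{\mathrm d\Pi_\beta}=\Lambda Y,\qquad\Lambda=\frac{\ee^N}{G(\rho,\beta)},\qquad
Y=\frac{\Tr(J_{t_1}\cdots J_{t_k-t_{k-1}}K_{\beta-t_k})}{a\rho^k}.
\]
Proposition~\ref{prop:fact} gives
\begin{equation}\label{eq:Lambda}
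\log\Lambda=-\theta N-\rho b_1+O(N\ve^2).
\end{equation}
The points $t_1,\dots,t_k$ cut $[0,\beta]$ into $k+1$ gaps. Let $i$ be the number of gaps shorter than $T=\lambda^2/g=\ee^{o(\lambda)}$. Its mean under $\Pi_\beta$ is at most $(N+2)\rho T$. For $t\ge T$, \eqref{eq:decay} gives $\|D_t\|/\rho+\|K_t^\perp\|_*\le\eta$, where $\eta=\ee^{-\lambda^2/2}$.

Let $k\ge1$. Expand the factors of $Y$ that belong to long gaps into rank-one part and remainder. There are at most $\beta$ such factors. The kernel $\vf\otimes j/\rho$ is idempotent, and a term with $l$ remainders contains at most $i+l+1$ runs of it. By \eqref{eq:norms} and \eqref{eq:size}, such a term is at most $M^{2i+3}(M\eta)^l$ in absolute value. The terms with $l\ge1$ therefore sum to at most $M^{2i+3}((1+M\eta)^\beta-1)$. When $i=0$, the term with $l=0$ equals one. Hence
\begin{equation}\label{eq:Y}
|Y-1|\le\ee^{-\lambda^2/4}\quad(i=0),\qquad Y\le M^{6i}\quad(i\ge1).
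\end{equation}
The first bound also holds for $k=0$, where $Y=1+\cR_0(\beta)$. The total variation distance is the $\Pi_\beta$-mean of $(1-\Lambda Y)_+$. Thus
\begin{equation}\label{eq:TVtimes}
\TV(\QQ_\beta,\Pi_\beta)=(1-\Lambda)_++O(N\rho T).
\end{equation}
With \eqref{eq:Lambda}, this proves the upper bound in \eqref{eq:timesgeneral}. That bound is trivial for $N>\rho^{-3}$.

\emph{Non-degenerate wells.} Now $T\le C\lambda$. By Lemma~\ref{lem:theta}, $\lambda\rho T=o(\theta)$ and $\log\Lambda=-(1+o(1))\theta N$. Passing to subsequences, there are three cases.

If $\theta N$ is bounded, \eqref{eq:TVtimes} gives \eqref{eq:timessharp}. If $\theta N\to\infty$ and $N\le\rho^{-3}$, Markov's inequality gives $i\le\theta N/\lambda$ with $\Pi_\beta$-probability tending to one. On that event \eqref{eq:Y} gives $Y\le\ee^{o(\theta N)}$, so $\Lambda Y\to0$ and the distance tends to one. If $N>\rho^{-3}$, then $\theta^2N\to\infty$, and by \eqref{eq:profile} the distance between the laws of the counts already tends to one.

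\emph{The general lower bound.} Let $\Delta t=\min\{\lambda^{-2},(N\rho)^{-1/2}\}$. Let $\mathcal C$ be the event that $[2,\beta-2]$ contains two points at distance at most $\Delta t$. Considering disjoint intervals of length $\Delta t$ gives
\[
\Pi_\beta(\mathcal C)\ge1-\ee^{-cN\rho\Delta t}\ge1-\ee^{-cN\rho/\lambda^2}-\ee^{-c\lambda^2}.
\]
If the passage times of a path lie in $\mathcal C$, then the path oscillates by at least $|d|$ on one of at most $\beta/\Delta t$ fixed intervals $[t,t+2\Delta t]\subseteq[1,\beta-1]$. Let $X$ be the Feynman--Kac operator for time $2\Delta t$, restricted to paths with such an oscillation. The Gaussian maximal inequality and Schur's test give $\|X\|_{2\to2}\le C\ee^{-c/\Delta t}$. For $t\ge1$, domination by the free kernel at time $\lambda^{-2}$ shows that $\ee^{-tH}\chi$ has Hilbert--Schmidt norm at most $\lambda^C\ee^{-tE_0}$. So each interval carries weight
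\[
\tr\big(\chi\ee^{-tH}X\ee^{-(\beta-t-2\Delta t)H}(1+R)\chi\big)\le\lambda^C\ee^{-c/\Delta t}\ee^{-\beta E_0}.
\]
By \eqref{eq:fact} and \eqref{eq:eigen}, the total weight is at least $a\ee^{-\beta E_0}$. Since $\beta\le(\rho\Delta t)^{-2}$,
\[
\QQ_\beta(\mathcal C)\le\ee^{C\lambda}(\Delta t)^{-3}\ee^{-c/\Delta t}\le\ee^{-c\lambda^2}.
\]
Subtracting the two probabilities proves the lower bound in \eqref{eq:timesgeneral}.
\end{proof}

\appendix

\section{Proof of the one-well estimates}\label{app:onewell}

We prove Lemma~\ref{lem:onewell}. The gap is obtained from the ground-state representation and a Poincar\'e inequality, as in \cite{KS87}.

Trial functions in small fixed balls about $d$ give $E_0\le e_\lambda=o(\lambda^2)$. The essential spectra lie above $c\lambda^2$, so $\vf$ exists, as does the positive, even, normalized ground state $\psi$ of $H$. Domination by the free heat kernel at time $\lambda^{-2}$ gives $\|\vf\|_\infty\le C\lambda^{n/2}$. This proves (i). Since $\int V\vf^2$ and $\int V\psi^2$ tend to zero, both states have mass $o(1)$ outside any fixed neighborhood of $U\cup(-U)$.

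\emph{Oscillation in a well.} Suppose $u>0$ and $|\Delta u|\le k^2u$ on $B_{1/k}(x)$. Harnack's inequality and the interior gradient estimate give
\begin{equation}\label{eq:harnack}
|\nabla\log u(x)|\le Ck .
\end{equation}
So for $u\in\{\vf,\psi\}$ we have $\lambda^{-1}|\nabla\log u|\le C\sqrt V+o(1)$, uniformly near $U$. Let $\epsilon>0$ be small, and let $U_\epsilon$ be the open $\epsilon$-neighborhood of $U$. Each point of $U$ is joined to $d$ by paths of arbitrarily small Agmon length, and sufficiently short such paths stay in $U_\epsilon$. Hence $U_\epsilon$ is connected, and $\lambda^{-1}\log(u/u(d))\to0$ pointwise on $U$. The convergence is uniform by equicontinuity. Choose a smooth connected open set $\mathcal O$ with $U\subset\mathcal O\subset U_\epsilon$. For large $\lambda$,
\begin{equation}\label{eq:osc}
\sup_{\mathcal O}u\le\ee^{C\epsilon\lambda}\inf_{\mathcal O}u,
\end{equation}
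with $C$ independent of $\epsilon$.

\emph{The gap.} For $v=f\psi$ in the form domain of $H$, put
\[
\cE(v)=\ip v{(H-E_0)v}=\int|\nabla f|^2\psi^2 .
\]
Outside $\mathcal O\cup(-\mathcal O)$ we have $\lambda^2V-E_0\ge1$. Therefore
\[
\|v\|_2^2\le\cE(v)+(1+E_0)\int_{\mathcal O\cup(-\mathcal O)}v^2 .
\]
If $\int_{\mathcal O}f=0$, Poincar\'e's inequality and \eqref{eq:osc} give $\int_{\mathcal O}v^2\le\ee^{C\epsilon\lambda}\cE(v)$. The same holds on $-\mathcal O$ if $\int_{-\mathcal O}f=0$. It also holds on $-\mathcal O$ if $f=0$ on $A_-$, since this costs only a factor $O(r^{-n})$ in Poincar\'e's inequality. So the second min--max value of $h$ and the third min--max value of $H$ are at least $E_0+\ee^{-C\epsilon\lambda}$.

Fix $f\in C_c^\infty(\RR^n)$, equal to one near $U$ and to zero near $-U$. The function $V$ is positive on $\operatorname{supp}\nabla f$. Let $\eta\ge0$ be a smooth cutoff equal to one on this set and compactly supported in $\{V>0\}$. Agmon's inequality \eqref{eq:agmon} for $\psi$, with weight $c\lambda\eta$, gives $\cE(f\psi)\le\ee^{-c\lambda}$. Since $\|f\psi\|_2^2\to\frac12$, we get $e_\lambda-E_0\le\ee^{-c\lambda}$, with $c$ independent of $\epsilon$. As $\epsilon$ is arbitrary, the spectral claims in (ii) follow.

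Since $\cE(\vf)=e_\lambda-E_0$ and $\vf=0$ on $A_-$, for small $\epsilon$ we also have
\begin{equation}\label{eq:leak}
\int_{-\mathcal O}\vf^2\le\ee^{-c\lambda}.
\end{equation}
Thus $\int_{\mathcal O}\vf^2\to1$, and \eqref{eq:osc} gives $\inf_{\mathcal O}\vf\ge\ee^{-C\epsilon\lambda}$. This proves the rest of (ii).

\emph{The hopping coefficient.} Fix $\eta\in C_c^\infty(-\mathcal O)$ equal to one near $-d$. Green's formula gives
\[
\|j\|_1=\int_\Omega\vf\,\big(\Delta\eta-(\lambda^2V-e_\lambda)\eta\big).
\]
By \eqref{eq:leak} and (i), $\rho\le\ee^{-c\lambda}$. For the lower bound, let $x_0\in\Omega$ be the point of the segment $[d,-d]$ at distance $3/\lambda$ from $\partial\Omega$. Applying \eqref{eq:harnack} along the segment gives $\vf\ge\ee^{-C\lambda}$ on $B_{1/\lambda}(x_0)$. By Brownian scaling, a path started in this ball has probability at least $c$ of leaving $\Omega$ before time $\lambda^{-2}$ while staying in $B_1(x_0)$. Formula \eqref{eq:flux} with $F=\vf$ and $t=\lambda^{-2}$ gives $\rho\ge\ee^{-C\lambda}$.

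\emph{Non-degenerate wells.} A trial function in $B_{\lambda^{-1/2}}(d)$ gives $e_\lambda\le C\lambda$. Now take $\mathcal O=B_{C_2\lambda^{-1/2}}(d)$, with $C_2\ge1$ so large that $\lambda^2V\ge2e_\lambda+\lambda$ outside $\mathcal O\cup(-\mathcal O)$. By \eqref{eq:harnack}, the ratio in \eqref{eq:osc} is bounded. Functions $v=f\psi$ in the form domain of $h$ vanish on $-\mathcal O\subset A_-$. If $\int_{\mathcal O}f=0$, Poincar\'e's inequality gives
\[
\lambda\|v\|_2^2\le\cE(v)+C\lambda\int_{\mathcal O}v^2\le C\cE(v).
\]
Hence $g\ge c\lambda$. Finally, $\lambda^2\int V\vf^2\le e_\lambda$ gives $a\ge\int_{\mathcal O}\vf^2\ge\frac12$, and so $\vf\ge c\lambda^{n/4}\ge1$ on $\mathcal O$. \qed

\section{The direction in which an instanton enters a well}

\begin{lem}\label{lem:geometry}
Let $V$ be non-degenerate. For every minimizing instanton the limit \eqref{eq:omega} exists and is one of the $\omega_i$. Moreover, as $r\to0$,
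\[
S_0-S_r=\big(\tfrac12\omega_*+o(1)\big)r^2 .
\]
\end{lem}

The first statement is a classical property of hyperbolic equilibria; see \cite[Chapter X]{Ha64}. We include the invariant-cone argument because the second statement needs it too.

\begin{proof}
Move the origin to $-d$, and rotate so that $V(x)=\sum_i\omega_i^2x_i^2+o(|x|^2)$. We still call the other well $d$. The function $\frac12\sum_i\omega_ix_i^2$ has squared gradient $(1+o(1))V$. This gives a lower bound for $S(x,0)$, and its gradient lines give the matching upper bound. Thus
\begin{equation}\label{eq:local}
S(x,0)=\tfrac12\sum_i\omega_ix_i^2+o(|x|^2).
\end{equation}
For a nonconstant solution of $\ddot x=2\nabla V(x)$ with $|\dot x|=2\sqrt{V(x)}$, put
\[
p_i=x_i-\frac{\dot x_i}{2\omega_i},\qquad q_i=x_i+\frac{\dot x_i}{2\omega_i}.
\]
Near the origin, $|(p,q)|$ is comparable to $|x|$, and
\[
\dot p_i=-2\omega_ip_i+o(|x|),\qquad\dot q_i=2\omega_iq_i+o(|x|).
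\]
For $\omega\in\{0,\omega_1,\dots,\omega_n\}$ let $F_\omega=|(p,q)|^{-2}\sum_{\omega_i>\omega}p_i^2$. Differentiation gives
\begin{equation}\label{eq:cone}
\dot F_\omega\le-cF_\omega(1-F_\omega)+o(1)\qquad(x\to0),
\end{equation}
uniformly over such solutions.

Along an instanton $\xi$, \eqref{eq:cone} forces each $F_\omega$ to tend to $0$ or $1$. The limit of $F_0$ is $1$, since otherwise $|q|$ would grow exponentially. Let $\omega$ be the smallest frequency with $F_\omega\to0$. Then all coordinates of $(p,q)$, except the $p_i$ with $\omega_i=\omega$, are $o(|x|)$. Since $x=(p+q)/2$, the limit \eqref{eq:omega} exists and equals $\omega$. Choose $\xi$ with $\omega(\xi)=\omega_*$, and a point $x$ on it with $|x|=r$. By \eqref{eq:local},
\[
S_0-S_r\ge S_0-S(d,x)=S(x,0)=\big(\tfrac12\omega_*+o(1)\big)r^2 .
\]

For the reverse inequality, let $\xi_r$ be a minimal geodesic from $d$ to $\overline{B_r(0)}$, with endpoint $y$. Then $S_0-S_r\le S(y,0)$. By \eqref{eq:local}, it suffices to show that $\sum_{\omega_i>\omega_*}y_i^2=o(r^2)$. Suppose this fails along a sequence $r\to0$. The geodesic meets the sphere orthogonally, so its final velocity is a negative multiple of $y$, and $|p_i|\ge|y_i|$ there. Hence $F_{\omega_*}>\alpha$ at the endpoint, for some fixed $\alpha\in(0,\frac12)$. By \eqref{eq:cone}, there is a fixed neighborhood of the origin in which $F_{\omega_*}$ cannot cross the level $\alpha$ upwards.

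The point of $\xi_r$ at Agmon arclength $u$ lies within Agmon distance $S_0-u+Cr^2$ of the origin. So there is $u_0<S_0$, independent of $r$, such that $F_{\omega_*}>\alpha$ on the part of $\xi_r$ with $u\ge u_0$. Pass to a subsequence along which the position and velocity at $u=S_0/2$ converge. By continuous dependence, positions and velocities converge locally uniformly in $u\in(0,S_0)$. The limit has length $S_0$ and joins $d$ to the origin, so it is a minimizing instanton $\xi$. Along it $F_{\omega_*}\ge\alpha$ for all $u\ge u_0$. This means $\omega(\xi)>\omega_*$, contrary to the definition of $\omega_*$.
\end{proof}

\begin{thebibliography}{BBDG25}

\bibitem[AGS\"U26]{AGSU26} Aziz, R., Geng, H., Sch\"afer, T., and \"Unsal, M.: Algebraic instantons and non-Gaussian vacuum in quantum mechanics. arXiv:2611.19761 (2026).

\bibitem[BKN14]{BKN14} Barbour, A. D., Kowalski, E., and Nikeghbali, A.: Mod-discrete expansions. Probab. Theory Related Fields \textbf{158}, 859--893 (2014).

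\bibitem[BBDG25]{BBDG25} Bertini, L., Butt\`a, P., and Di Ges\`u, G.: Asymptotics of the $\phi^4_1$ measure in the sharp interface limit. Arch. Ration. Mech. Anal. \textbf{249}, 60 (2025).

\bibitem[Bo80]{Bo80} Bogomolny, E. B.: Calculation of instanton--anti-instanton contributions in quantum mechanics. Phys. Lett. B \textbf{91}, 431--435 (1980).

\bibitem[Co85]{Co85} Coleman, S.: The uses of instantons. In: Aspects of Symmetry, Cambridge University Press, 265--350 (1985).

\bibitem[CDS83]{CDS83} Combes, J.-M., Duclos, P., and Seiler, R.: Convergent expansions for tunneling. Comm. Math. Phys. \textbf{92}, 229--245 (1983).

\bibitem[DS99]{DS99} Dimassi, M. and Sj\"ostrand, J.: Spectral Asymptotics in the Semi-Classical Limit. Cambridge University Press (1999).

\bibitem[Ha64]{Ha64} Hartman, P.: Ordinary Differential Equations. Wiley (1964).

\bibitem[HS84]{HS84} Helffer, B. and Sj\"ostrand, J.: Multiple wells in the semi-classical limit I. Comm. Partial Differential Equations \textbf{9}, 337--408 (1984).

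\bibitem[Hw99]{Hw99} Hwang, H.-K.: Asymptotics of Poisson approximation to random discrete distributions: an analytic approach. Adv. in Appl. Probab. \textbf{31}, 448--491 (1999).

\bibitem[JMS81]{JMS81} Jona-Lasinio, G., Martinelli, F., and Scoppola, E.: New approach to the semiclassical limit of quantum mechanics. I. Multiple tunnelings in one dimension. Comm. Math. Phys. \textbf{80}, 223--254 (1981).

\bibitem[KS87]{KS87} Kirsch, W. and Simon, B.: Comparison theorems for the gap of Schr\"odinger operators. J. Funct. Anal. \textbf{75}, 396--410 (1987).

\bibitem[OWW14]{OWW14} Otto, F., Weber, H., and Westdickenberg, M. G.: Invariant measure of the stochastic Allen--Cahn equation: the regime of small noise and large system size. Electron. J. Probab. \textbf{19} (23), 1--76 (2014).

\bibitem[Sh26]{Sh26} Shapiro, J.: Instantons in a double-well are Poisson distributed. arXiv:2608.23342 (2026).

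\bibitem[Si84]{Si84} Simon, B.: Semiclassical analysis of low lying eigenvalues, II. Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).

\bibitem[ZJ81]{ZJ81} Zinn-Justin, J.: Multi-instanton contributions in quantum mechanics. Nuclear Phys. B \textbf{192}, 125--140 (1981).

\end{thebibliography}
\end{document}
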